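\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rv}[1]{\mathbf{#1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{}[lemma]
\newtheorem{corollary}{Corollary}[section]

\title{The asymptotic number of biased graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{biased graph} consists of a graph and a set of its cycles, called balanced, such that the number of balanced cycles in a theta-subgraph is never two. Nelson and van der Pol determined the logarithm of the number of simple biased graphs on $n$ vertices up to a factor $1+O(\sqrt{(\log n)/n})$. We determine the number itself up to a factor $1+O(2^{-n})$, and describe a typical biased graph. We also show that the logarithm of the number of group-labellable ones is $n^{(1/2+o(1))n}$, which proves their conjecture that these are rare.
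\end{abstract}
\maketitle

\section{Introduction}

Three internally disjoint paths with the same two ends form a \emph{theta-graph}; each pair of the paths makes up one of its three cycles. Following Zaslavsky~\cite{Zas}, a \emph{biased graph} $(G,\cB)$ consists of a finite graph $G$ and a set $\cB$ of cycles of $G$, called \emph{balanced}, such that whenever two cycles of a theta-subgraph are balanced, so is the third. It is \emph{simple} if $G$ is.

Write $\rv{B}_n$ for the set of simple biased graphs with vertex set $[n]=\{1,\dotsc,n\}$. Any set of Hamilton cycles of $K_n$ can serve as $\cB$, and Nelson and van der Pol~\cite{NP} proved that the resulting lower bound has asymptotically the right logarithm:\footnote{We write $\log$ for the logarithm to base $2$ and $\ln$ for the natural logarithm.}
\[
2^{\frac12(n-1)!}\le|\rv{B}_n|\le 2^{\frac12(n-1)!\left(1+21\sqrt{\frac{\log n}{n}}\right)}.
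\]
Their approach has since been adapted to count extensions and coextensions of matroids~\cite{NRP,RH}, but to our knowledge these bounds, which differ by a doubly exponential factor, have not been sharpened. Our main theorem is an asymptotic formula for $|\rv{B}_n|$.

\begin{theorem}\label{main}
There are rational functions $R_1,R_2,\dotsc$, beginning with
\[
R_1(x)=\frac1{x-1}\qquad\text{and}\qquad R_2(x)=x-4-\frac1{x-1}+\frac4{x-2},
\]
such that
\[
|\rv{B}_n|=\left(1+O(2^{-n})\right)2^{\frac12(n-1)!}\exp\Bigg(n!\sum_{j=1}^{\floor{\log n}}R_j(n)2^{-jn}\Bigg).
\]
Moreover, for all sufficiently large $n$ and all integers $0\le t\le\log n$,
\begin{equation}\label{truncated}
\Bigg|\ln|\rv{B}_n|-\frac{\ln 2}{2}(n-1)!-n!\sum_{j=1}^{t}R_j(n)2^{-jn}\Bigg|\le n!\left(\frac{n^{100}}{2^n}\right)^{t+1}.
\end{equation}
\end{theorem}

The case $t=1$ identifies the true size of the error term in~\cite{NP}:
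\[
\log|\rv{B}_n|=\tfrac12(n-1)!\left(1+(2\log\e+o(1))2^{-n}\right).
\]
Each $R_j$ is given by the finite sum~\eqref{formula} below. That formula shows that $R_j$ has a pole at $1$ and so is nonzero. Hence, for each fixed $j$, the $j$-th term of the expansion tends to infinity in absolute value, and no fixed number of terms gives the asymptotics of $|\rv{B}_n|$.

The proof also describes a typical biased graph. For $1\le k\le n-3$, put
\[
d_k=k!(n-k)\qquad\text{and}\qquad\lambda_k=\frac{n!}{2d_k}2^{-d_k}.
\]

\begin{theorem}\label{typical}
Let $(G,\cB)$ be chosen uniformly from $\rv{B}_n$. Uniformly in $1\le k\le n-3$, the probability that every balanced cycle has length greater than $n-k$ is $\e^{-\lambda_k}+o(1)$. With probability tending to $1$, we have $G=K_n$, no theta-subgraph contains two balanced cycles, and the length of a shortest balanced cycle is one of two consecutive integers that depend only on $n$ and have the form
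\[
n-(1+o(1))\frac{\log\log n}{\log\log\log n}.
\]
\end{theorem}

The motivating examples of biased graphs come from groups. Orient each edge of a simple graph on $[n]$ towards its larger end, and label it with an element of a group. The \emph{value} of a walk is the product of the labels along it, a label being inverted when its edge is traversed backwards. The cycles whose value is the identity are the balanced cycles of a biased graph~\cite{Zas}, and such a biased graph is \emph{group-labellable}. Let $\rv{H}_n$ be the set of group-labellable members of $\rv{B}_n$. Nelson and van der Pol bounded the number that come from abelian groups, and conjectured~\cite[Conjecture~1]{NP} that $|\rv{H}_n|/|\rv{B}_n|\to0$. Since $\log|\rv{B}_n|=n^{(1+o(1))n}$, the following result proves this.

\begin{theorem}\label{groups}
$\log|\rv{H}_n|=n^{(1/2+o(1))n}$.
\end{theorem}

To prove Theorem~\ref{main}, we regard the balanced non-Hamilton cycles as defects, count connected sets of defects by a version of Sapozhenko's container method~\cite{Sap}, and apply a cluster expansion. This combination is due to Jenssen and Perkins~\cite{JP}, who used it for stable sets in the hypercube; see also the work of Jenssen, Malekshahian and Park~\cite{JMP} on Dedekind's problem. Here the defects have widely varying degrees and need not form a stable set. We deal with the degrees using Shearer's inequality, in the spirit of Kahn~\cite{Kahn}, and with stability using a variant of a reduction in~\cite{NP}.

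\section{The overlap graph}

From now on $n\ge10$. As in~\cite{NP}, the \emph{overlap graph} $\Omega_n$ has the cycles of $K_n$ as its vertices, two being adjacent when their union is a theta-graph. The words `adjacent' and `stable', applied to cycles, refer to $\Omega_n$. Let $\cH$ be the set of Hamilton cycles of $K_n$, let $h=|\cH|=\frac12(n-1)!$, and let $\cD$ be the set of all other cycles. The \emph{deficiency} of $C\in\cD$ is $k(C)=n-|C|$. We call $C\in\cD$ \emph{long} if $k(C)\le n/4$, and \emph{short} otherwise. Let $N(C)$ be the set of Hamilton cycles adjacent to $C$, and for $A\subseteq\cD$ put
\[
N(A)=\bigcup_{C\in A}N(C)\qquad\text{and}\qquad\|A\|=\sum_{C\in A}k(C)!.
\]

A theta-subgraph containing a Hamilton cycle $H$ consists of $H$ and one further edge, and its other two cycles lie in $\cD$. So $\cH$ is stable, and $H\in N(C)$ if and only if exactly one edge of $C$ lies outside $H$; we call this edge the \emph{chord}. In that case $C$ arises from $H$ by bypassing an interval of $k(C)$ consecutive vertices, and $H$ arises from $C$ by inserting the missing vertices, in some order, into the chord. Therefore each $H\in\cH$ is adjacent to exactly $n$ cycles of each deficiency $1\le k\le n-3$, and each of the $n!/(2d_k)$ cycles $C$ of deficiency $k$ has $|N(C)|=d_k$. Note that $d_1=n-1$, that $d_2=2(n-2)$, and that $d_{k+1}\ge\frac32d_k$ for $k<n-3$.

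\begin{lemma}\label{basic}
Let $C,C'\in\cD$ be distinct.
\begin{enumerate}
\item[(i)] If $C$ and $C'$ are adjacent, then $N(C)\cap N(C')\ne\varnothing$.
\item[(ii)] If $C$ and $C'$ are long and adjacent, then the third cycle of $C\cup C'$ is short.
\item[(iii)] If $C$ and $C'$ are long, then every member of $N(C)\cap N(C')$ contains $E(C)\cap E(C')$, and $|N(C)\cap N(C')|\le3\,k(C)!\,k(C')!$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $C=P_0\cup P_1$ and $C'=P_0\cup P_2$, where $P_0,P_1,P_2$ are internally disjoint paths from $u$ to $v$. Start at $u$, and visit in turn the internal vertices of $P_1$, the vertices outside $C\cup C'$, and the internal vertices of $P_2$; then go to $v$ and return along $P_0$. The resulting Hamilton cycle lies in $N(C)\cap N(C')$, which proves (i). Each vertex of $P_1\cup P_2$ other than $u$ and $v$ is missed by $C$ or by $C'$. If both are long, then $P_1\cup P_2$ has length at most $n/2+2<3n/4$, which proves (ii).

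For (iii), let $H\in N(C)\cap N(C')$, and let $f$ be the chord of $C$. If $f\in E(C')$, then $f$ is also the chord of $C'$, so $k(C)+k(C')=n-2$, which is impossible for long cycles. Thus $f\in E(C)\setminus E(C')$, giving the first assertion. Moreover
\[
|E(C)\setminus E(C')|\le1+|E(H)\setminus E(C')|=k(C')+2\le3\,k(C')!.
\]
Every member of $N(C)\cap N(C')$ is determined by one of these edges and an ordering of the vertices missed by $C$, so the second assertion follows.
\end{proof}

\begin{corollary}\label{expansion}
If $A$ is a set of long cycles, then $n\|A\|-2\|A\|^2\le|N(A)|\le n\|A\|$.
\end{corollary}

\begin{proof}
We have $nk!-(k!)^2\le d_k\le nk!$. This gives the upper bound, and the lower bound follows on subtracting the pairwise intersections bounded in Lemma~\ref{basic}(iii).
\end{proof}

We will use Shearer's inequality~\cite{CGFS} in the following form. If $\mathcal F$ is a family of subsets of a finite set $S$, and each element of $S$ lies in at least $\delta$ of the sets $S_1,\dotsc,S_r\subseteq S$, then $|\mathcal F|^{\delta}\le\prod_i|\{F\cap S_i:F\in\mathcal F\}|$.

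\begin{lemma}\label{shearer}
Let $n$ be sufficiently large, let $W\subseteq\cH$, and let $S$ be a set of long cycles with $|N(C)\cap W|\ge0.98|N(C)|$ for all $C\in S$. Then $S$ has at most $2^{0.88|W|}$ stable subsets.
\end{lemma}

\begin{proof}
For $H\in W$, let $S_H$ be the set of cycles in $S$ adjacent to $H$, and let $S_H'$ be the set of those with deficiency $1$. The members of $S_H$ correspond to intervals of $H$ of size at most $n/4$. Suppose that two distinct such intervals $I,J$ overlap or abut. Then the two cycles share the path $H-(I\cup J)$, and complete it by paths with the disjoint interiors $J\setminus I$ and $I\setminus J$, so they are adjacent. It follows that a stable subset of $S_H$ is determined by the union of its intervals, and so there are at most $2^n$ of them. Likewise, the stable subsets of $S_H'$ inject into the stable sets of an $n$-cycle, of which there are at most $\big(\frac{1+\sqrt5}{2}\big)^n+1\le2^{0.7n}$.

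Consider the $2|W|$ sets $S_H$ and $S'_H$. A cycle in $S$ lies in at least $2\cdot0.98d_1$ of them if it has deficiency $1$, and in at least $0.98d_2$ of them otherwise. Both numbers exceed $1.95n$. By Shearer's inequality, $S$ has at most $2^{1.7n|W|/(1.95n)}\le2^{0.88|W|}$ stable subsets.
\end{proof}

\section{Polymers}

A set $\cB$ of cycles is a \emph{biased clique} if $(K_n,\cB)$ is a biased graph; let $\rv{K}_n$ be the set of biased cliques. Call $A\subseteq\cD$ \emph{admissible} if $A=\cB\cap\cD$ for some $\cB\in\rv{K}_n$. Two cycles $C,C'\in\cD$ are \emph{linked} if $N(C)\cap N(C')\neq\varnothing$. This relation defines a graph on each $A\subseteq\cD$, and we refer to its components as the \emph{components} of $A$. A \emph{polymer} is an admissible set with exactly one component. Two polymers $A,A'$ are \emph{compatible} if $N(A)\cap N(A')=\varnothing$.

\begin{lemma}\label{decompose}
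Let $A\subseteq\cD$.
\begin{enumerate}
\item[(i)] If $A$ is admissible, then the biased cliques $\cB$ with $\cB\cap\cD=A$ all agree on $N(A)$, and are arbitrary on $\cH\setminus N(A)$. In particular, there are $2^{h-|N(A)|}$ of them.
\item[(ii)] The set $A$ is admissible if and only if each of its components is.
\end{enumerate}
\end{lemma}

\begin{proof}
If $H\in N(C)$ with $C\in A$, then $H$ is balanced exactly when the third cycle of $H\cup C$ lies in $A$. If $H\in\cH\setminus N(A)$, then the other two cycles of every theta-subgraph containing $H$ are unbalanced, so $H$ can be added to or removed from $\cB$ freely. This proves (i).

For admissible $A$, let $\overline A$ be the unique biased clique with $A\subseteq\overline A\subseteq A\cup N(A)$. Let $A'$ be a component of $A$, and let $\cB'=A'\cup(\overline A\cap N(A'))$. If two cycles of a theta-subgraph lie in $\cB'$, then one of them lies in $A'$. The third cycle is adjacent to this one and belongs to $\overline A$, so it lies in $\cB'$ by Lemma~\ref{basic}(i). Hence $A'$ is admissible.

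Conversely, suppose that the components $A_1,\dotsc,A_r$ of $A$ are admissible. The sets $N(A_i)$ are disjoint, so by Lemma~\ref{basic}(i) and the stability of $\cH$, no cycle in $\overline{A_i}$ is adjacent to one in $\overline{A_l}$ for $i\ne l$. Thus $\bigcup_i\overline{A_i}$ is a biased clique, and $A$ is admissible.
\end{proof}

So admissible sets correspond to sets of pairwise compatible polymers, and a polymer $A$ costs a factor $2^{-|N(A)|}$. The next lemma, which is the main step in the proof of Theorem~\ref{main}, shows that this cost outweighs the number of polymers.

\begin{lemma}\label{container}
Let $n$ be sufficiently large. For each $H_0\in\cH$ and each integer $g$, there are at most $2^{0.9g}$ polymers $A$ with $H_0\in N(A)$ and $|N(A)|=g$.
\end{lemma}

We use a standard fact in the proof. If every closed neighbourhood in a graph has at most $\Delta$ vertices, then at most $\Delta^{2\ell}$ connected sets of at most $\ell$ vertices contain a given vertex. Indeed, each such set is traced out by $2\ell$ steps that go around a spanning tree and then stand still.

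\begin{proof}
Let $\mathcal A$ be the set of polymers to be counted; we may assume that $g\ge n-1$. Below, $o(g)$ denotes a quantity whose ratio to $g$ tends to $0$ as $n\to\infty$, uniformly in $g$.

\begin{claim}\label{claimU}
There is a family of $2^{o(g)}$ sets $U\subseteq\cH$, each of size at most $n^8g$, such that for every $A\in\mathcal A$ one of them contains $N(A)$.
\end{claim}

\begin{proof}[Proof of claim]
Let $\Lambda$ be the graph on $\cH$ in which distinct $H,H'$ are joined when $|E(H)\setminus E(H')|\le3$. Its closed neighbourhoods have at most $8\binom n3\le n^4$ vertices. Let $C\in\cD$ have deficiency $k$, and view $H\in N(C)$ as $C$ with a block of $k$ vertices inserted into an edge. Moving the block to another edge of $C$, or exchanging two consecutive vertices of the block, gives a neighbour of $H$ in $\Lambda[N(C)]$. Hence $\Lambda[N(C)]$ is connected, with minimum degree at least $(n-k-1)+(k-1)=n-2$. It follows that for $A\in\mathcal A$ and $W=N(A)$, the graph $\Lambda[W]$ is also connected with minimum degree at least $n-2$.

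Let $T_0\subseteq W$ be a maximal set containing $H_0$ whose members are at pairwise distance at least $3$ in $\Lambda[W]$. Their closed neighbourhoods in $\Lambda[W]$ are disjoint, so $|T_0|\le g/(n-1)$. Every member of $W$ is within distance $2$ of $T_0$, so $T_0$ is connected in the fifth power of $\Lambda$, whose closed neighbourhoods have at most $n^{20}$ vertices. There are therefore at most $n^{40g/(n-1)}=2^{o(g)}$ possibilities for $T_0$. Take $U$ to be the set of vertices of $\Lambda$ within distance $2$ of $T_0$.
\end{proof}

Fix such a set $U$. Let $\mathcal A_U=\{A\in\mathcal A:N(A)\subseteq U\}$ and $\cD_U=\{C\in\cD:N(C)\subseteq U\}$. By double counting, $\cD_U$ contains at most $n|U|/d_k$ cycles of deficiency $k$. So $|\cD_U|\le n^{10}g$, and the number of short cycles in $\cD_U$ is at most $n^{10}g/\floor{n/4}!=o(g)$.

\begin{claim}\label{claimS}
There is a family of $2^{o(g)}$ sets $S$ of long cycles, each with at most $2^{0.88g}$ stable subsets, such that for every $A\in\mathcal A_U$ one of them contains all long cycles of $A$.
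\end{claim}

\begin{proof}[Proof of claim]
Let $A\in\mathcal A_U$ and $W=N(A)$. Let $p=n^{-1/2}$, and choose $T\subseteq W$ by including each element independently with probability $p$. Let $S_T$ be the set of long cycles $C\in\cD_U$ with $|N(C)\cap T|\ge0.99p|N(C)|$. Call $C$ an \emph{error} if either $C$ is a long cycle in $A\setminus S_T$, or $C\in S_T$ and $|N(C)\cap W|<0.98|N(C)|$. In both cases the binomial variable $|N(C)\cap T|$, whose mean is at most $p|N(C)|$, differs from its mean by more than $0.01p|N(C)|$. Since $|N(C)|\ge n-1$, the Chernoff bound shows that this has probability $\e^{-\Omega(\sqrt n)}$. The expected number of errors is thus at most $n^{10}g\,\e^{-\Omega(\sqrt n)}\le pg$.

By Markov's inequality, there is a choice of $T$ for which both $T$ and the set $X$ of errors have size at most $3pg$. The symmetric difference $S=S_T\mathbin{\triangle}X$ contains all long cycles of $A$, and satisfies the hypothesis of Lemma~\ref{shearer} for $W$. So it has at most $2^{0.88g}$ stable subsets. Finally, $S$ is determined by $T\subseteq U$ and $X\subseteq\cD_U$, and the number of possibilities for each of these is at most $(\e n^{10}/(3p))^{3pg}=2^{o(g)}$.
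\end{proof}

Given $A\in\mathcal A_U$, let $A_0$ be the set of its short cycles, and let $I$ be a maximal stable set among its long cycles. By maximality and Lemma~\ref{basic}(ii), each long cycle in $A\setminus I$ lies in a theta-subgraph whose other two cycles belong to $I$ and $A_0$. Conversely, every long cycle with this property lies in $A$, since $A$ is admissible. So $A_0$ and $I$ determine $A$. There are $2^{o(g)}$ choices for $A_0\subseteq\cD_U$, and by~\ref{claimS} at most $2^{0.88g+o(g)}$ choices for $I$. Summing over the sets $U$ of~\ref{claimU} gives $|\mathcal A|\le2^{0.88g+o(g)}\le2^{0.9g}$.
\end{proof}

\section{Biased cliques}

In this section we count biased cliques. Put
\[
m=\floor{\log n}+1\qquad\text{and}\qquad\rho=2^nn^{-100}.
\]
For $z\in\mathbb C$, give each polymer $A$ the weight $w_z(A)=2^{-|N(A)|}z^{\min\{\|A\|,m\}}$. For a family $\cP$ of polymers, define the polynomial
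\[
\Xi_{\cP}(z)=\sum_{\cQ}\prod_{A\in\cQ}w_z(A),
\]
where $\cQ$ ranges over all sets of pairwise compatible polymers in $\cP$, including the empty set. We drop the subscript when $\cP$ consists of all polymers. By Lemma~\ref{decompose},
\begin{equation}\label{exact}
|\rv{K}_n|=2^h\,\Xi(1).
\end{equation}

\begin{lemma}\label{criterion}
If $n$ is sufficiently large, $|z|\le\rho$ and $H\in\cH$, then
\[
\sum_{A:\,H\in N(A)}|w_z(A)|\left(1-\tfrac1n\right)^{-|N(A)|}\le\tfrac1n,
\]
where the sum is over polymers.
\end{lemma}

\begin{proof}
We may take $z=\rho$. If $g>20mn$, then $\rho^m\le2^{0.05g}$ and $(1-\frac1n)^{-g}\le2^{0.01g}$. So by Lemma~\ref{container}, the polymers with $|N(A)|>20mn$ contribute at most $\sum_{g>20mn}2^{-0.04g}\le\frac1{2n}$.

Now suppose that $|N(A)|\le20mn$, and let $a=\|A\|$. Each $C\in A$ has $d_{k(C)}\le20mn$, so $C$ is long and $k(C)!\le40m$. If $a>40m$, then some $A'\subseteq A$ has $40m<\|A'\|\le80m$, and Corollary~\ref{expansion} gives the contradiction $|N(A')|\ge40mn-2(80m)^2>20mn$. Hence $a\le40m$, and the same corollary gives
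\[
(n-80m)a\le|N(A)|\le na.
\]
As $2^m\le2n$, the term corresponding to $A$ is at most $\left(3(2n)^{80}n^{-100}\right)^a$.

A Hamilton cycle is adjacent to at most $n^2$ cycles, so a cycle $C$ with $|N(C)|\le20mn$ is linked to at most $20mn^3\le n^4$ cycles, itself included. Since $|A|\le a$, there are at most $n^2n^{8a}\le n^{10a}$ polymers $A$ of the present kind with $H\in N(A)$ and $\|A\|=a$. Their total contribution is at most $\sum_{a\ge1}(3\cdot2^{80}n^{-10})^a\le\frac1{2n}$.
\end{proof}

Lemma~\ref{criterion} verifies a convergence condition going back to Gruber and Kunz~\cite{GK}. We include the standard inductive argument (see~\cite{BFP}) that draws the conclusion we need. Let $c_j(\cP)$ be the coefficient of $z^j$ in the power series $\ln\Xi_{\cP}(z)$.

\begin{lemma}\label{taylor}
If $n$ is sufficiently large, then for every family $\cP$ of polymers and every integer $t\ge0$,
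\[
\Big|\ln\Xi_{\cP}(1)-\sum_{j=1}^tc_j(\cP)\Big|\le\tfrac12n!\,\rho^{-t-1}.
\]
\end{lemma}

\begin{proof}
Let $|z|\le\rho$. For $W\subseteq\cH$, let $Z_W$ be defined as $\Xi_{\cP}(z)$ is, but using only the polymers with $N(A)\subseteq W$; thus $Z_\varnothing=1$. We show by induction on $|W|$ that $Z_W\ne0$ and $|Z_W/Z_{W-H}-1|\le\frac1n$ for all $H\in W$. We have
\[
\frac{Z_W}{Z_{W-H}}-1=\sum_{A\in\cP:\,H\in N(A)\subseteq W}w_z(A)\frac{Z_{W\setminus N(A)}}{Z_{W-H}}.
\]
Removing the elements of $N(A)-H$ one at a time, the inductive hypothesis bounds the modulus of the last quotient by $(1-\frac1n)^{-|N(A)|}$. Lemma~\ref{criterion} completes the induction.

It follows that $\Xi_{\cP}=Z_{\cH}$ is a product of $h$ rational functions of $z$, each equal to $1$ at $z=0$ and within $\frac1n$ of $1$ for $|z|\le\rho$. So $\ln\Xi_{\cP}$ is analytic on this disc, with modulus at most $2h/n$. Cauchy's estimate gives $|c_j(\cP)|\le(2h/n)\rho^{-j}$, and we sum over $j>t$.
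\end{proof}

It remains to find the coefficients. By Lemma~\ref{basic}(ii), for large $n$ a set $A\subseteq\cD$ with $\|A\|<m$ is admissible if and only if it is stable. Hence $\Xi(z)$ agrees modulo $z^m$ with
\[
F(z)=\sum_{A\subseteq\cD\text{ stable}}2^{-|N(A)|}z^{\|A\|},
\]
and the same is true of their logarithms.

\begin{lemma}\label{rational}
For each $j\ge1$ there is a rational function $R_j$ such that, for all $n\ge\max\{10,5j\}$, the coefficient of $z^j$ in $\ln F(z)$ is $n!R_j(n)2^{-jn}$. The functions $R_1$ and $R_2$ are those in Theorem~\ref{main}.
\end{lemma}

\begin{proof}
Let $\rv{C}=(C_1,\dotsc,C_r)\in\cD^r$, and write $k_i=k(C_i)$ and $\|\rv{C}\|=\sum_ik_i!$. For $X\subseteq[r]$, let $u(X)=2^{-|\bigcup_{i\in X}N(C_i)|}$ if the cycles $C_i$ with $i\in X$ are distinct and pairwise nonadjacent, and let $u(X)=0$ otherwise. Put
\[
\kappa(\rv{C})=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{X\in\pi}u(X),
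\]
where $\pi$ ranges over the partitions of $[r]$. We have $F(z)=1+\sum_{r\ge1}\frac1{r!}\sum_{\rv{C}\in\cD^r}u([r])z^{\|\rv{C}\|}$, so expanding the logarithm gives
\begin{equation}\label{cumulant}
\ln F(z)=\sum_{r\ge1}\frac1{r!}\sum_{\rv{C}\in\cD^r}\kappa(\rv{C})z^{\|\rv{C}\|}.
\end{equation}
Call $\rv{C}$ \emph{connected} if the graph on $[r]$ that joins $i$ to $l$ when $C_i$ and $C_l$ are linked is connected. The number $\kappa(\rv{C})$ is the coefficient of $x_1\dotsm x_r$ in the logarithm of $\sum_Xu(X)\prod_{i\in X}x_i$. If $\rv{C}$ is not connected, then by Lemma~\ref{basic}(i) this polynomial factors over the components, and so $\kappa(\rv{C})=0$.

A constant tuple of $r$ cycles of deficiency $k$ has $\kappa(\rv{C})=(-1)^{r-1}(r-1)!\,2^{-rd_k}$, and there are $n!/(2d_k)$ such tuples. Those with $rk!=j$ account for the first sum in~\eqref{formula} below.

Now let $\rv{C}$ be connected and nonconstant, with $\|\rv{C}\|=j$. All its cycles are long. The edges common to all the $C_i$ form vertex-disjoint paths; call the maximal such paths \emph{strands}, and let $q$ be their number. Let $Y$ be the set of vertices that are not internal to a strand, and let $s=|Y|$. Choose a spanning tree of the graph on $[r]$, and for each of its edges $il$ choose a member of $N(C_i)\cap N(C_l)$, which determines two chords. A vertex that lies on all the $C_i$, and is not an end of any of these $2(r-1)$ chords, has the same two incident edges in every $C_i$. Therefore $s\le j+4(r-1)<5j\le n$, and in particular $q\ge1$.

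Identify $Y$ with $[s]$ in increasing order. The \emph{type} of $\rv{C}$ records $s$, the pair of ends of each strand, and, for each $i$, the edges of $C_i$ outside the strands; these edges have both ends in $Y$. For each $j$ there are finitely many types.

\begin{claim}\label{types}
For every $n\ge\max\{10,5j\}$, each type is realised by exactly $\frac{n!}{s!}\binom{n-s+q-1}{q-1}$ tuples. They are all connected, and $2^{jn}\kappa(\rv{C})$ depends only on the type, and not on $n$.
\end{claim}

\begin{proof}[Proof of claim]
A tuple of a given type is specified by choosing $Y$ and arranging the other $n-s$ vertices into $q$ possibly empty lists, the interiors of the strands. No choice creates parallel edges: if a recorded edge joins the ends of a strand, then the two make up a whole cycle $C_i$, so $q=1$ and this strand receives all $n-s>0$ vertices. This gives the count.

Two tuples of the same type differ, up to relabelling, only in the lengths of their strands. So they have the same deficiencies, and the same equalities and adjacencies among their cycles. By Lemma~\ref{basic}(iii), a Hamilton cycle adjacent to two distinct cycles of $\rv{C}$ contains every strand. It has no further edge joining the ends of a strand, because it also visits the vertices missed by $C_1$. Replacing strands therefore gives a bijection between these Hamilton cycles for the two tuples, and the bijection preserves adjacency to each $C_i$. Thus connectedness is preserved. By inclusion--exclusion, so is
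\[
\sum_{i\in X}|N(C_i)|-\Big|\bigcup_{i\in X}N(C_i)\Big|
\]
whenever the cycles indexed by $X$ are distinct. Since $|N(C_i)|=nk_i!-k_ik_i!$, the number $2^{n\sum_{i\in X}k_i!}u(X)$ depends only on the type and $X$. The claim follows from the definition of $\kappa$.
\end{proof}

For a type $\tau$ with parameters $r_\tau,s_\tau,q_\tau$, let $\kappa_\tau$ be the common value of $2^{jn}\kappa(\rv{C})$. By~\eqref{cumulant} and~\ref{types}, the first assertion of the lemma holds with
\begin{equation}\label{formula}
R_j(x)=\sum_{k\ge1:\ k!\mid j}\frac{(-1)^{j/k!-1}2^{jk}}{2j(x-k)}+\sum_\tau\frac{\kappa_\tau}{r_\tau!\,s_\tau!}\binom{x-s_\tau+q_\tau-1}{q_\tau-1}.
\end{equation}

For $j=1$ the second sum is empty, so $R_1(x)=1/(x-1)$. For $j=2$ the first sum is $-1/(x-1)+4/(x-2)$, and the second comes from ordered pairs of distinct linked $(n-1)$-cycles. Such a pair is obtained, in a unique way, from an $(n-2)$-cycle with missing vertices $v,v'$ by inserting $v$ into an edge $f$ to form $C_1$, and $v'$ into an edge $f'$ to form $C_2$. There are $\frac12n!$ pairs with $f=f'$; these are adjacent and have $\kappa=-4^{1-n}$. There are $\frac12n!(n-3)$ pairs with $f\ne f'$; these are nonadjacent with $|N(C_1)\cap N(C_2)|=1$, and have $\kappa=4^{1-n}$. Their total contribution to~\eqref{cumulant} is $n!(n-4)4^{-n}z^2$, as required.
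\end{proof}

Together with~\eqref{exact}, Lemmas~\ref{taylor} and~\ref{rational} give the following.

\begin{theorem}\label{cliques}
If $n$ is sufficiently large and $0\le t\le\log n$ is an integer, then
\[
\Big|\ln|\rv{K}_n|-h\ln2-n!\sum_{j=1}^tR_j(n)2^{-jn}\Big|\le\tfrac12n!\,\rho^{-t-1}.
\]
\end{theorem}

\section{Biased graphs}

We first show that incomplete graphs contribute very little.

\begin{lemma}\label{complete}
$|\rv{K}_n|\le|\rv{B}_n|\le\left(1+2^{-(n-2)!/21}\right)|\rv{K}_n|$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{decompose}(ii) and~\ref{container},
\[
\sum_{A\text{ admissible}}2^{-0.95|N(A)|}\le\prod_{A\text{ polymer}}\left(1+2^{-0.95|N(A)|}\right)\le\exp\Big(h\sum_{g\ge n-1}2^{-0.05g}\Big),
\]
and the right side is $2^{o((n-2)!)}$. Fix a graph $G$ on $[n]$ that omits an edge $f$ of $K_n$, and let $\cH_f$ be the set of the $(n-2)!$ Hamilton cycles of $K_n$ through $f$. If $(G,\cB)$ is a biased graph, then, as observed in~\cite{NP}, $\cB$ is a biased clique, because a theta-graph is the union of any two of its cycles. Also $\cB\cap\cH_f=\varnothing$. By Lemma~\ref{decompose}(i), the number of such $\cB$ is at most
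\[
\sum_{A\text{ admissible}}2^{h-|N(A)\cup\cH_f|}\le\sum_{A\text{ admissible}}2^{h-0.95|N(A)|-0.05|\cH_f|}\le2^{h-(0.05-o(1))(n-2)!}.
\]
The lemma follows, as there are at most $2^{\binom n2}$ choices for $G$ and $|\rv{K}_n|\ge2^h$.
\end{proof}

We can now prove the first two theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
For large $n$, Lemma~\ref{complete} gives $0\le\ln|\rv{B}_n|-\ln|\rv{K}_n|\le\frac12n!\rho^{-m}$, so \eqref{truncated} follows from Theorem~\ref{cliques}. For $t=\floor{\log n}$, the right side of~\eqref{truncated} is
\begin{equation}\label{tail}
n!\rho^{-m}\le n!\,n^{-n}n^{100m}=\e^{-n+O(\log^2n)}=O(2^{-n}),
\end{equation}
which gives the asymptotic formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{typical}]
By Lemma~\ref{complete} we have $G=K_n$ with probability tending to $1$, and we may work with a uniformly random biased clique. Let $\cP$ be the family of polymers all of whose cycles have deficiency less than $k$. By Lemma~\ref{decompose}, the probability that every balanced cycle has length greater than $n-k$ is $\Xi_{\cP}(1)/\Xi(1)$.

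Suppose first that $k!<m$. Every polymer $A\notin\cP$ has $\|A\|\ge k!$, with equality only if $A$ consists of one cycle of deficiency $k$. So the lowest term of $\Xi(z)-\Xi_{\cP}(z)$, and hence of $\ln\Xi(z)-\ln\Xi_{\cP}(z)$, is $\lambda_kz^{k!}$. By Lemma~\ref{taylor},
\[
\left|\ln\Xi(1)-\ln\Xi_{\cP}(1)-\lambda_k\right|\le n!\rho^{-k!-1}\le\lambda_k\cdot2mn\cdot n^{100m}2^{-n}=o(\lambda_k).
\]
The probability is thus $\e^{-(1+o(1))\lambda_k}=\e^{-\lambda_k}+o(1)$.

If $k!\ge m$, then $\Xi$ and $\Xi_{\cP}$ agree modulo $z^m$, so the probability is $1-o(1)$ by Lemma~\ref{taylor} and~\eqref{tail}. The least such $k$ is at most $m$, so $d_k\ge m(n-m)$ for all such $k$. Hence $\lambda_k\le n!\,2^{-m(n-m)}=o(1)$, and the estimate holds in this case too.

Let $k_0$ be the largest $k$ with $\lambda_k\ge n$. Since $\lambda_{k+1}\le2^{-(n-1)/2}\lambda_k$, we have $\lambda_{k_0+2}=o(1)$. So with probability tending to $1$, a shortest balanced cycle has length $n-k_0$ or $n-k_0-1$. The inequalities $\lambda_{k_0}\ge n>\lambda_{k_0+1}$ give $k_0!=O(\log n)$ and $(k_0+1)!=\Omega(\log n)$, whence $k_0\sim\log\log n/\log\log\log n$. In particular, with probability tending to $1$ no short cycle is balanced. A theta-subgraph with two balanced cycles has three, and by Lemma~\ref{basic}(ii) one of them is short, so there is then no such subgraph.
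\end{proof}

\section{Group-labellable biased graphs}

We prove Theorem~\ref{groups} as two lemmas. The upper bound, which already implies the conjecture of Nelson and van der Pol, comes from cutting cycles in half.

\begin{lemma}\label{groupupper}
$\log|\rv{H}_n|\le n^{n/2+O(1)}$.
\end{lemma}

\begin{proof}
A simple graph $G$ on $[n]$ has at most $M=n^{n/2+3}$ directed paths with at most $\lceil n/2\rceil$ edges. A group-labelling partitions these paths according to their values. Each cycle is the union of two such paths with the same start and the same end, and it is balanced exactly when they have the same value. So $G$ and the partition determine the biased graph, and $|\rv{H}_n|\le2^{\binom n2}M^M$.
\end{proof}

The lower bound adapts Gromov's argument for random groups of density less than $\frac12$; see~\cite{Gro,Oll}. In place of the local-to-global principle used there, we apply the following result of Lipton and Tarjan~\cite{LT}.

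\begin{theorem}\label{separator}
For each $\eps>0$ there is an integer $K$ such that every planar graph on $\ell$ vertices has a set of at most $\eps\ell$ vertices whose deletion leaves only components with at most $K$ vertices.
\end{theorem}

\begin{lemma}\label{grouplower}
If $0<\eps<\frac16$ and $n$ is sufficiently large, then $\log|\rv{H}_n|\ge\frac12n^{(1/2-3\eps)n}$.
\end{lemma}

\begin{proof}
Let $\theta=\frac12-2\eps$, and take $K$ from Theorem~\ref{separator}. For $\cQ\subseteq\cH$, let $E(\cQ)$ be the set of edges lying in some member of $\cQ$.

\begin{claim}\label{sparse}
There is a set $\cR\subseteq\cH$ with $|\cR|\ge\frac12n^{(\theta-\eps)n}$ such that $n|\cQ|-|E(\cQ)|\le\theta n|\cQ|$ for all $\cQ\subseteq\cR$ with $|\cQ|\le K$.
\end{claim}

\begin{proof}[Proof of claim]
Include each Hamilton cycle in $\cR$ independently with probability $n^{(\theta-\eps)n}/h=n^{(\theta-\eps-1)n}2^{O(n)}$. The bound on $|\cR|$ holds with probability tending to $1$. For $\cQ=\{H_1,\dotsc,H_q\}$ with $q\le K$, let $t_i$ be the number of edges of $H_i$ that lie in an earlier $H_l$, so that $\sum_it_i=nq-|E(\cQ)|$. Given the earlier cycles and $t_i$, there are at most $2^{Kn}$ choices for these edges, and then at most $2^n(n-t_i)!\le2^nn^{n-t_i}$ choices for $H_i$. So at most $2^{O(n)}n^{(1-\theta)qn}$ sets of size $q$ violate the inequality, the implied constant depending on $K$. The expected number of them contained in $\cR$ is at most $2^{O(n)}n^{-\eps qn}=o(1)$.
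\end{proof}

Regard each cycle as a word in the free group generated by $E(K_n)$, by reading its oriented edges in order. No generator occurs twice in such a word.

\begin{claim}\label{independent}
Each $H\in\cR$ is nontrivial in the group $\langle E(K_n)\mid\cR-H\rangle$.
\end{claim}

\begin{proof}[Proof of claim]
Suppose not. By van Kampen's lemma~\cite[Chapter~V]{LS}, there is a connected plane graph, with its edges oriented and labelled by generators, in which the outer face reads $H$, each bounded face reads a member of $\cR-H$ up to rotation and inversion, and no two bounded faces are mirror images across a common edge. Since no word repeats a generator, every edge lies between two faces that read different members of $\cR$. If there are $\ell$ faces, including the outer one, then there are $n\ell/2$ edges.

Let $X$ be any set of at most $K$ faces. For $H'\in\cR$, let $\mu(H')$ be the number of faces in $X$ that read $H'$, and let $\cQ_t=\{H'\in\cR:\mu(H')\ge t\}$. For $f\in E(\cR)$, the number of edges labelled $f$ that lie between two faces in $X$ is at most
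\[
\sum_{H'\ni f}\mu(H')-\max_{H'\ni f}\mu(H').
\]
Indeed, fix a cycle attaining the maximum. Each such edge borders a face in $X$ that reads a different cycle through $f$, and each face has at most one edge labelled $f$. Summing over $f$ and using~\ref{sparse}, the number of edges between two faces in $X$ is at most
\[
\sum_{t\ge1}\big(n|\cQ_t|-|E(\cQ_t)|\big)\le\theta n\sum_{t\ge1}|\cQ_t|=\theta n|X|.
\]

Now apply Theorem~\ref{separator} to the dual graph. At most $\eps n\ell$ edges border a deleted face, and by the above there are at most $\theta n\ell$ other edges. As $\theta+\eps<\frac12$, this is a contradiction.
\end{proof}

For each $\cQ\subseteq\cR$, label every edge of $K_n$ by the corresponding generator of $\langle E(K_n)\mid\cQ\rangle$. The cycles in $\cQ$ are balanced, and by~\ref{independent} those in $\cR\setminus\cQ$ are not. This gives $2^{|\cR|}$ distinct members of $\rv{H}_n$.
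\end{proof}

Theorem~\ref{groups} follows from Lemmas~\ref{groupupper} and~\ref{grouplower}, since $\eps$ can be taken arbitrarily small.

\end{document}
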